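\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tJ}{\widetilde J}
\newcommand{\hJ}{\widehat J}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\TW}{TW}

\title{A short proof of the limit theorem for the free energy of the spherical Sherrington--Kirkpatrick model with ferromagnetic interaction}
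\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Lee found the limiting law of the free energy of the $2$-spin spherical Sherrington--Kirkpatrick model with a Curie--Weiss term in each of its three phases. We give a short proof of their theorem for the same class of disorder. A change of measure on the sphere writes the partition function as an explicit determinant factor times the mean of a random variable with values in $[0,1]$, and this replaces the steepest-descent analysis. A single expansion in disjoint cycles and paths then yields both Gaussian regimes. No result on linear statistics or on spiked matrices is quoted.
\end{abstract}

\section{Introduction}

\subsection{Model}

For a random symmetric matrix $A$ and a constant $J\ge0$, consider the Hamiltonian
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^N A_{ij}\sigma_i\sigma_j+\frac JN\Big(\sum_{i=1}^N\sigma_i\Big)^2,\qquad \sigma\in\R^N,\quad \|\sigma\|^2=N .
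\]
The first term is the spherical Sherrington--Kirkpatrick Hamiltonian, and the second is a ferromagnetic Curie--Weiss interaction. Kosterlitz, Thouless, and Jones \cite{KTJ} found that this system has a spin glass, a paramagnetic, and a ferromagnetic phase. Baik and Lee determined the fluctuations of the free energy, first for $J=0$ \cite{BL16} and then in all three phases \cite{BL17}. Our purpose is to give a simpler proof of the main theorem of \cite{BL17}.

Earlier work follows two approaches; see \cite{CL} for a survey.

\subsubsection*{Contour integrals.}
The proof in \cite{BL17} has three parts. The first applies steepest descent to a contour integral with a random saddle point, using the estimates of \cite{BL16}. The second and longest is a central limit theorem for linear statistics of Wigner matrices with non-zero mean. The third is the limit law of the largest eigenvalue of such matrices, which is quoted. The later studies of the phase boundaries \cite{BLW,JKOP} start from the same contour integral.

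\subsubsection*{Graph expansions.}
At high temperature, expansions in cycles go back to Aizenman, Lebowitz, and Ruelle \cite{ALR}. Banerjee \cite{Ban} used cycle counts for Ising spins with a Curie--Weiss term. The multigraph expansion of Choo, Han, and Lee \cite{CHL} covers spherical spins at high temperature when $J=0$ and the disorder is symmetric and strictly sub-Gaussian.

\subsection{Definitions}

\begin{defn}[Interactions]\label{def:M}
Let $A$ be a real symmetric $N\times N$ matrix whose entries on and above the diagonal are independent and centered, with $\E|A_{ij}|^p\le C_p$ for every $p$. Assume that, for constants $w_2\ge0$, $W_3$, and $W_4$,
\[
\E A_{ii}^2=w_2,\qquad \E A_{ij}^2=1,\quad \E A_{ij}^3=W_3,\quad \E A_{ij}^4=W_4\quad(i\ne j).
\]
For fixed $J,J'\ge0$, put
\[
X=\frac A{\sqrt N},\qquad u=\frac{(1,\dots,1)^T}{\sqrt N},\qquad M=X+Juu^T+\frac{J'-J}N I .
\]
The eigenvalues of $X$ are $\lambda_1\ge\dots\ge\lambda_N$, and those of $M$ are $\mu_1\ge\dots\ge\mu_N$.
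\end{defn}

This is the setting of \cite{BL17}. The finiteness of moments assumed there is understood uniformly in $i,j$, as the local laws used there require.

\begin{defn}[Free energy]
Let $\omega$ be the uniform probability measure on the unit sphere of $\R^N$. Writing $\sigma=\sqrt N\theta$, we set, for $\beta>0$,
\[
Z_N=\int e^{N\beta\langle\theta,M\theta\rangle}\,\omega(\dd\theta),\qquad F_N=\frac1N\log Z_N .
\]
\end{defn}

Let $\rho$ be the semicircle law on $[-2,2]$, and put
\[
R(z)=(z-X)^{-1},\qquad L(z)=\int\log(z-x)\,\rho(\dd x),\qquad m(z)=L'(z)=\frac{z-\sqrt{z^2-4}}2 .
\]
The functions $L$ and $m$ extend continuously to the closed upper half-plane. For $z=t+1/t$ with $0<t<1$,
\begin{equation}\label{eq:sc}
L(z)=\frac{t^2}2-\log t,\qquad m(z)=t,\qquad m'(z)=-\frac{t^2}{1-t^2},
\end{equation}
and the first two formulas also hold at $t=1$.

\subsection{Results}

Put $\tJ=\max\{J,1\}$ and $\hJ=\tJ+1/\tJ$, and define
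\[
F(\beta)=\begin{cases}\beta^2&\text{if }2\beta\tJ<1,\\[2pt]
\beta\hJ-\frac12\log(2\beta\tJ)-\frac1{4\tJ^2}-\frac12&\text{if }2\beta\tJ>1.\end{cases}
\]
For $J\le1$ the second line is $2\beta-\frac12\log(2\beta)-\frac34$.

\begin{thm}[Baik--Lee]\label{thm:main}
Let $\TW_1$ be the GOE Tracy--Widom law, and let $N\to\infty$.
\begin{enumerate}[(i)]
\item (Spin glass regime) For $\beta>\frac12$ and $J<1$,
\[
\frac{N^{2/3}}{\beta-\frac12}\,\big(F_N-F(\beta)\big)\Rightarrow\TW_1 .
\]
\item (Paramagnetic regime) For $\beta<\frac12$ and $2\beta J<1$, we have $N(F_N-F(\beta))\Rightarrow\caN(f_1,\alpha_1)$, where
\begin{align*}
f_1&=\tfrac14\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3)-\tfrac12\log(1-2\beta J)+\beta(J'-J),\\
\alpha_1&=-\tfrac12\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3).
\end{align*}
\item (Ferromagnetic regime) For $J>1$ and $2\beta J>1$, we have $\sqrt N(F_N-F(\beta))\Rightarrow\caN(f_2,\alpha_2)$, where
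\[
f_2=W_3\Big(\frac1{J^2}-\frac1{J^4}\Big)\Big(\beta-\frac1{2J}\Big),\qquad
\alpha_2=2\Big(1-\frac1{J^2}\Big)\Big(\beta-\frac1{2J}\Big)^2 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The original statement of (iii) has mean $0$, which is correct only when $W_3=0$. Baik and Lee later issued a correction; see \cite[Section 1.2]{BLW}. We prove the corrected statement, and $f_2$ comes out of the proof.
\end{rem}

The last term of $M$ adds exactly $\beta(J'-J)/N$ to $F_N$. This accounts for the last term of $f_1$ and is negligible in (i) and (iii). \emph{From now on we take $J'=J$.}

The first step of the proof removes the integral over the sphere.

\begin{thm}\label{thm:red}
Put $b=2\beta$.
\begin{enumerate}[(i)]
\item If $b\tJ>1$, then
\[
F_N=F(\beta)+\Big(\beta-\frac1{2\tJ}+o_\p(1)\Big)(\mu_1-\hJ)+O_\p(N^{-3/4}).
\]
\item If $b\tJ<1$, then, with $z=b+1/b$,
\[
N(F_N-\beta^2)=-\frac12\big(\log\det(z-M)-NL(z)\big)+\frac12\log(1-b^2)+o_\p(1).
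\]
\end{enumerate}
\end{thm}

A reduction of this kind, with sharper error terms than Theorem \ref{thm:main} needs, is obtained in \cite{BL17} by steepest descent. We instead compare the Gibbs measure with the law of the direction of a Gaussian vector. The resulting correction factor is handled by Markov's inequality at low temperature and by the classical central limit theorem at high temperature. No saddle point has to be located, and the two low temperature phases are treated together.

The comparison is the one that Kent, Ganeiber, and Mardia \cite{KGM} use for rejection sampling of the Bingham distribution. Our correction factor is their acceptance probability, for which Power \cite{Pow} proved a sharp lower bound at the optimal tuning. Guionnet and Ma\"ida \cite{GM} had earlier analyzed rank one spherical integrals by tilting a Gaussian vector. We prove directly the two estimates that we need.

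\subsection{Determinant and resolvent of a Wigner matrix}

Both Gaussian regimes come from the following result on the centered matrix $X$. Put
\[
V(t)=-2\log(1-t^2)+(w_2-2)t^2+\tfrac12(W_4-3)t^4 .
\]

\begin{thm}\label{thm:det}
Let $t_N\to t\in(0,1)$ be deterministic, and let $z=t_N+1/t_N$. Then
\begin{align}
\log\det(z-X)-NL(z)&\Rightarrow\caN\big(-\tfrac12\log(1-t^2)-\tfrac12V(t),\,V(t)\big),\label{eq:det}\\
\sqrt N\big(\langle u,R(z)u\rangle-t_N\big)&\Rightarrow\caN\Big(W_3t^4,\,\frac{2t^4}{1-t^2}\Big).\label{eq:res}
\end{align}
\end{thm}

These limit laws are known; see \cite{BY} for the first and \cite{KY,RS} for the second. We derive both from the Leibniz formula. For \eqref{eq:det}, the method is that of Koehler and Leung \cite{KL}, who prove a much more general functional limit theorem for identically distributed entries: one sums over matchings and identifies the remaining sum over cycles with a Wick exponential. Related arguments appear in \cite{ALR,BCG}. We allow one path among the cycles, which gives \eqref{eq:res} from the same count.

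Besides textbook facts, we quote only three standard results on $X$: rigidity, the isotropic local law, and the Tracy--Widom limit (Lemma \ref{lem:input}). The last two are used only in the spin glass regime. The last one cannot be avoided, since by Theorem \ref{thm:red} it is equivalent to Theorem \ref{thm:main} (i) for $J=0$.

\subsection{Organization}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from Theorems \ref{thm:red} and \ref{thm:det}. Section \ref{sec:red} proves Theorem \ref{thm:red}. Section \ref{sec:det} proves Theorem \ref{thm:det}, and of the earlier results it uses only rigidity.

\begin{nrem}
We write $\Rightarrow$ for convergence in law and $\caN(a,v)$ for the normal law with mean $a$ and variance $v$. The symbols $o_\p$ and $O_\p$ refer to convergence and boundedness in probability. Events whose probability tends to $0$ are discarded without comment; for example, the logarithms above are defined outside such an event.
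\end{nrem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Known results on Wigner matrices}

\begin{lem}\label{lem:input}
Fix $\epsilon>0$, and let $\eta=N^{-3/4}$.
\begin{enumerate}[(a)]
\item (Rigidity) With probability tending to $1$, we have $|\lambda_1-2|\le\epsilon$, $|\lambda_N+2|\le\epsilon$, and
\[
\sup_{x\in\R}\big|\#\{i:\lambda_i\le x\}-N\rho((-\infty,x])\big|\le N^\epsilon .
\]
\item (Isotropic law) $\sup_{|x|\le3}|\langle u,R(x+\ii\eta)u\rangle-m(x+\ii\eta)|=o_\p(1)$.
\item (Edge universality) $N^{2/3}(\lambda_1-2)\Rightarrow\TW_1$.
\end{enumerate}
\end{lem}

For (a) and (c), see \cite{EYY}; versions that cover Definition \ref{def:M}, including $w_2=0$, are in \cite[Section 2.2 and Theorem 1.3]{SX}. Part (b) goes back to \cite{KY}, and in our setting it follows from \cite[Theorem 1.9]{HKR} with zero expectation matrix. The estimates behind (a) and (b) fail with probability $O(N^{-D})$ for each $x$ and every $D$, so a union bound over a grid gives the suprema.

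We record three elementary facts. First, the eigenvalues of $M$ and $X$ interlace, so their counting functions differ by at most $1$. By (a) and integration by parts, with probability tending to $1$,
\begin{equation}\label{eq:lln}
\Big|\frac1N\sum_if(\mu_i)-\int f\,\dd\rho\Big|\le N^{-7/8}\int_I|f'(x)|\,\dd x
\end{equation}
for all intervals $I$ containing $[-2,2]$ and the spectrum, and all $C^1$ functions $f:I\to\C$. The same holds for the $\lambda_i$.

Second, for $z>\lambda_1$ and $v=R(z)^{1/2}u$ we have $z-M=(z-X)^{1/2}(I-Jvv^T)(z-X)^{1/2}$. Hence
\begin{equation}\label{eq:rank}
\det(z-M)=\det(z-X)\big(1-J\langle u,R(z)u\rangle\big),\qquad
\mu_1<z\iff J\langle u,R(z)u\rangle<1 .
\end{equation}

Third, we can pass from real to complex arguments by the inequality
\begin{equation}\label{eq:cx}
\frac1d\le\frac{d+\eta}{d^2+\eta^2}=\re\frac{1+\ii}{d+\ii\eta}\qquad(d\ge\eta>0).
\end{equation}

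\subsection{The largest eigenvalue}

The next lemma is known, and deriving it from \eqref{eq:rank} is standard \cite{BGM,KY,RS}.

\begin{lem}\label{lem:top}
If $J<1$, then $N^{2/3}(\mu_1-2)\Rightarrow\TW_1$. If $J>1$, then
\[
\sqrt N(\mu_1-\hJ)\Rightarrow\caN\big(W_3(J^{-2}-J^{-4}),\,2(1-J^{-2})\big).
\]
For every $J\ge0$, $\mu_1\to\hJ$ in probability.
\end{lem}

\begin{proof}
Let $J<1$, and take $z=\lambda_1+\eta$ with $\eta=N^{-3/4}$. By \eqref{eq:cx}, the spectral theorem, Lemma \ref{lem:input} (b), and $m(2)=1$,
\[
\langle u,R(z)u\rangle\le\re\big[(1+\ii)\langle u,R(z+\ii\eta)u\rangle\big]=1+o_\p(1).
\]
So \eqref{eq:rank} gives $\lambda_1\le\mu_1<\lambda_1+N^{-3/4}$, and Lemma \ref{lem:input} (c) applies.

Let $J>1$. Fix $x\in\R$, and take $z=\hJ+x/\sqrt N$, $t_N=m(z)$, and $t=1/J$. By \eqref{eq:rank} and \eqref{eq:sc}, $\mu_1<z$ if and only if
\[
\sqrt N\big(\langle u,R(z)u\rangle-t_N\big)<\sqrt N(t-t_N)=\frac{t^2}{1-t^2}\,x+o(1).
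\]
Thus $\sqrt N(\mu_1-\hJ)$ converges in law to $(1-t^2)/t^2$ times the limit in \eqref{eq:res}, as claimed.

The last assertion remains to be checked for $J=1$. It follows from the other cases, since $\mu_1$ is nondecreasing in $J$ and $\hJ$ is continuous in $J$.
\end{proof}

\subsection{Proof}

Parts (i) and (iii) of Theorem \ref{thm:main} follow from Theorem \ref{thm:red} (i) and Lemma \ref{lem:top}, because $N^{-3/4}=o(N^{-2/3})$.

For part (ii), let $b=2\beta$ and $z=b+1/b$. By \eqref{eq:rank} and \eqref{eq:res},
\[
\log\det(z-M)=\log\det(z-X)+\log(1-bJ)+o_\p(1).
\]
Theorem \ref{thm:red} (ii) and \eqref{eq:det} now show that $N(F_N-\beta^2)$ has a Gaussian limit with variance $V(b)/4=\alpha_1$ and mean
\[
\tfrac34\log(1-b^2)+\tfrac14V(b)-\tfrac12\log(1-bJ)=f_1 .
\]
This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}

\subsection{A change of measure}

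In this subsection $M$ is a deterministic symmetric matrix, $b=2\beta$, and $z>\mu_1$. Let $g_1,\dots,g_N$ be independent standard Gaussian variables, and put
\[
a_i=\frac1{z-\mu_i},\qquad Y=\frac{b\sum_ig_i^2}{\sum_ia_ig_i^2},\qquad K=\E\big[(Ye^{1-Y})^{N/2}\big].
\]
Since $ye^{1-y}\le1$, we have $0<K\le1$.

\begin{lem}\label{lem:id}
For every $z>\mu_1$,
\begin{equation}\label{eq:id}
F_N=\frac12\Big(bz-1-\log b-\frac1N\log\det(z-M)\Big)+\frac1N\log K .
\end{equation}
\end{lem}

\begin{proof}
Work in an orthonormal eigenbasis of $M$, and put $q(\theta)=\langle\theta,(z-M)\theta\rangle$. The vector $x=(\sqrt{a_i}\,g_i)_i$ has density $(2\pi)^{-N/2}\det(z-M)^{1/2}e^{-q(x)/2}$. Integrating out the radius, we find that $\Theta=x/\|x\|$ has density $c_N\det(z-M)^{1/2}q(\theta)^{-N/2}$ with respect to $\omega$, where $c_N$ depends only on $N$. The case $z-M=I$ shows that $c_N=1$. Hence
\[
Z_N=e^{Nbz/2}\int e^{-Nbq(\theta)/2}\,\omega(\dd\theta)
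=e^{Nbz/2}\det(z-M)^{-1/2}\,\E\big[(q(\Theta)e^{-bq(\Theta)})^{N/2}\big].
\]
As $bq(\Theta)=Y$, the last expectation equals $(be)^{-N/2}K$.
\end{proof}

\begin{lem}\label{lem:K}
Fix $b>0$.
\begin{enumerate}[(a)]
\item For each $\delta\in(0,b)$ there are $c,N_0>0$ with the following property. If $N\ge N_0$, $\frac1N\sum_ia_i\le b-\delta$, and $\eta=z-\mu_1\le\frac1{2b}$, then $K\ge c\,\eta\,e^{-4bN\eta}$.
\item Suppose that, as $N\to\infty$, we have $a_1=O(1)$, $\frac1N\sum_ia_i=b+o(N^{-1/2})$, and $\frac1N\sum_ia_i^2\to\kappa$. Then $K\to b/\sqrt\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use $g_1$ to bring $Y$ close to $1$. Put $S=\sum_{i\ge2}g_i^2$ and $T=\sum_{i\ge2}a_ig_i^2$. Markov's inequality gives $\p(T\le(b-\delta/2)N)\ge\delta/(2b)$, and $S/N\to1$ in probability. So for large $N$ the event
\[
\Omega=\{T\le bS,\ N/2\le S\le2N\}
\]
has probability at least $\delta/(4b)$. Since $\frac1{2\eta}\le a_1-b\le\frac1\eta$, on $\Omega$ we have
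\[
\frac1Y-1=\frac{(a_1-b)(g_1^2-s)}{b(S+g_1^2)},\qquad\text{where}\quad s=\frac{bS-T}{a_1-b}\in[0,4bN\eta].
\]
If also $g_1^2\in[s,s+\eta]$, then $1\le1/Y\le1+\frac2{bN}$, and so $(Ye^{1-Y})^{N/2}\ge Y^{N/2}\ge e^{-1/b}$. The variable $g_1^2$ is independent of $(S,T)$, and its density $(2\pi x)^{-1/2}e^{-x/2}$ is at least $(2\pi)^{-1/2}e^{-x}$. Therefore
\[
K\ge e^{-1/b}\cdot\frac\delta{4b}\cdot\frac{\eta}{\sqrt{2\pi}}\,e^{-4bN\eta-\eta}.
\]

(b) Write
\[
\sqrt N(Y-1)=\frac{N^{-1/2}\sum_i(b-a_i)g_i^2}{N^{-1}\sum_ia_ig_i^2}.
\]
The denominator tends to $b$ in probability. The numerator has mean $o(1)$ and variance $2(\kappa-b^2)+o(1)$, and the $a_i$ are bounded. By the central limit theorem, $\sqrt N(Y-1)\Rightarrow G$, where $G$ has law $\caN(0,v)$ with $v=2\kappa/b^2-2$. Since $\log y+1-y\sim-(y-1)^2/2$ as $y\to1$, we get $(Ye^{1-Y})^{N/2}\Rightarrow e^{-G^2/4}$. These variables lie in $[0,1]$, so $K\to\E e^{-G^2/4}=(1+v/2)^{-1/2}=b/\sqrt\kappa$.
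\end{proof}

\subsection{Spin glass and ferromagnetic regimes: $b\tJ>1$}

\begin{proof}[Proof of Theorem \ref{thm:red} (i)]
Take $\eta=N^{-3/4}$, $z=\mu_1+\eta$, and $w=z+\ii\eta$. By Lemma \ref{lem:top}, $w\to\hJ$ in probability. Apply \eqref{eq:lln} on $I=[-3,\hJ+1]$ to $1/(w-x)$ and to $\log(w-x)$. For these functions $\int_I|f'|$ is at most $\pi/\eta$ and $O(\log N)$, respectively. Hence
\[
\frac1N\sum_i\frac1{w-\mu_i}=m(w)+o_\p(1),\qquad \frac1N\sum_i\log(w-\mu_i)=L(w)+o_\p(\eta).
\]
Since $m(\hJ)=1/\tJ$, the first relation and \eqref{eq:cx} give $\frac1N\sum_ia_i\le1/\tJ+o_\p(1)$. As $1/\tJ<b$, Lemma \ref{lem:K} (a) and $K\le1$ yield $\frac1N\log K=O_\p(\eta)$.

Next, $0\le\log|w-\mu_i|-\log(z-\mu_i)\le\eta a_i$. So the second relation and the continuity of $L'=m$ give
\[
\frac1N\log\det(z-M)=\re L(w)+O_\p(\eta)=L(\hJ)+\Big(\frac1{\tJ}+o_\p(1)\Big)(\mu_1-\hJ)+O_\p(\eta).
\]
Insert these two estimates in \eqref{eq:id}. The claim follows because $\frac12(b\hJ-1-\log b-L(\hJ))=F(\beta)$ by \eqref{eq:sc}.
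\end{proof}

\subsection{Paramagnetic regime: $b\tJ<1$}

\begin{proof}[Proof of Theorem \ref{thm:red} (ii)]
Here $z=b+1/b>\hJ$. By Lemmas \ref{lem:input} (a) and \ref{lem:top}, the spectrum of $M$ lies in $I=[-3,(\hJ+z)/2]$, so the $a_i$ are bounded. From \eqref{eq:lln} and \eqref{eq:sc},
\[
\frac1N\sum_ia_i=b+O_\p(N^{-7/8}),\qquad\frac1N\sum_ia_i^2=\frac{b^2}{1-b^2}+o_\p(1).
\]
Lemma \ref{lem:K} (b), applied along almost surely convergent subsequences, gives $K\to\sqrt{1-b^2}$ in probability. The claim follows from \eqref{eq:id}, because $\frac12(bz-1-\log b-L(z))=\beta^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

\subsection{Expansion in cycles and paths}

A \emph{piece} $\gamma$ is a cycle or a path, unoriented and without repeated vertices, with vertices in $\{1,\dots,N\}$. We write $|\gamma|$ for its number of vertices. The allowed pieces and their weights are as follows.
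\[
\begin{array}{l|l|l}
\text{piece}&\text{underlying graph}&\text{weight }y_\gamma\\ \hline
\text{cycle, }|\gamma|=1&\text{the loop }ii&-X_{ii}\\
\text{cycle, }|\gamma|=2&\text{the edge }ij&-(X_{ij}^2-1/N)\\
\text{cycle, }|\gamma|\ge3&\text{a polygon}&-2\prod_{ij\in\gamma}X_{ij}\\
\text{path, }|\gamma|\ge2&\text{a path}&2N^{-1/2}\prod_{ij\in\gamma}X_{ij}
\end{array}
\]
Loops count as edges. A single edge $ij$ with $i\ne j$ occurs both as a cycle and as a path, and otherwise the graph determines the piece. Each weight is a product of independent centered factors, one for each edge, and its $L^p$ norm is $O(N^{-|\gamma|/2})$ for fixed $p$ and $|\gamma|$.

A \emph{family} is a set of vertex-disjoint pieces, and its weight is the product of their weights. Among the families that cover exactly $k$ vertices, let $P_k$ be the total weight of those with no path, and $Q_k$ that of those with exactly one path. In particular $P_0=1$.

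\begin{lem}\label{lem:exp}
Let $z=t_N+1/t_N$ be as in Theorem \ref{thm:det}, and put $\Sigma=N^{-1/2}\sum_{i\ne j}R_{ij}(z)$. Then
\begin{equation}\label{eq:exp}
e^{-NL(z)}\det(z-X)\cdot(1,\Sigma)=\sum_{k=0}^Nh_k\,t_N^k\,(P_k,Q_k),
\end{equation}
where the numbers $h_k=h_k(N)$ satisfy $|h_k|\le(1-t_N^2)^{-1/2}$, and $h_k\to(1-t^2)^{-1/2}$ for each fixed $k$.
\end{lem}

\begin{proof}
Expand $\det(z-X)$ over permutations. A fixed point contributes $z+y_\gamma$, a transposition contributes $-1/N+y_\gamma$, and the two orientations of a longer cycle together contribute $y_\gamma$. Multiply out and fix the family of cycles from which $y_\gamma$ is taken. If $n$ vertices are left over, the factors $z$ and $-1/N$ on them sum to
\[
\mathsf H_n=\sum_j\binom n{2j}(2j-1)!!\,(-1/N)^jz^{n-2j}=\E\big(z+\ii g/\sqrt N\big)^n,
\]
where $g$ is standard Gaussian. Thus $\det(z-X)=\sum_k\mathsf H_{N-k}P_k$.

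For $i\ne j$, the permutation expansion of the cofactor reads
\[
\det(z-X)R_{ij}(z)=\sum_\gamma\det(z-X^{(\gamma)})\prod_{e\in\gamma}X_e .
\]
Here $\gamma$ runs over the paths from $i$ to $j$, and $X^{(\gamma)}$ is $X$ without the rows and columns indexed by the vertices of $\gamma$. Sum over $i\ne j$, which counts each unoriented path twice, and expand each minor as above. This gives $\det(z-X)\Sigma=\sum_k\mathsf H_{N-k}Q_k$.

Finally, the shift $g\mapsto g+\ii t_N\sqrt N$ in the Gaussian integral and \eqref{eq:sc} give $\mathsf H_{N-k}=e^{NL(z)}t_N^kh_k$, with
\[
h_k=\E\Big[\big(1+\ii t_Ng/\sqrt N\big)^{N-k}e^{-\ii t_N\sqrt Ng}\Big].
\]
The integrand has modulus at most $e^{t_N^2g^2/2}$, and for fixed $k$ it tends to $e^{t^2g^2/2}$. Since $\E e^{r^2g^2/2}=(1-r^2)^{-1/2}$ for $0<r<1$, the bound on $h_k$ follows, and so does the limit by dominated convergence.
\end{proof}

\subsection{The coefficients}

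There are $N(N-1)\cdots(N-\ell+1)/(2\ell)$ cycles with $\ell\ge3$ vertices, and $N(N-1)\cdots(N-\ell+1)/2$ paths with $\ell\ge2$ vertices. Hence the sum of $\E y_\gamma^2$ over the cycles with $\ell$ vertices is at most $v_\ell$ and tends to $v_\ell$, where
\[
v_1=w_2,\qquad v_2=\frac{W_4-1}2,\qquad v_\ell=\frac2\ell\quad(\ell\ge3).
\]
Note that $\sum_\ell v_\ell t^{2\ell}=V(t)$. The corresponding sum over paths is at most $2$ and tends to $2$.

\begin{lem}\label{lem:tail}
For each $r\in(0,1)$ there is $C$ such that $\E P_k^2+\E Q_k^2\le C(k+1)r^{-2k}$ for all $k$ and $N$.
\end{lem}

\begin{proof}
Families with different edge sets have orthogonal weights. A family with no path is determined by its edge set, so
\[
r^{2k}\,\E P_k^2\le\prod_{\text{cycles }\gamma}\big(1+r^{2|\gamma|}\E y_\gamma^2\big)\le e^{V(r)} .
\]
In $Q_k$, at most $k$ families share an edge set, since the only freedom is which component is the path. By the Cauchy--Schwarz inequality,
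\[
r^{2k}\,\E Q_k^2\le k\,e^{V(r)}\sum_{\text{paths }\gamma}r^{2|\gamma|}\E y_\gamma^2\le\frac{2k\,e^{V(r)}}{1-r^2}.\qedhere
\]
\end{proof}

The \emph{type} $\tau$ of a piece records its number of vertices and whether it is a cycle or a path. Put
\[
U(\tau_1,\dots,\tau_n)=\sum y_{\gamma_1}\cdots y_{\gamma_n},
\]
where the sum is over ordered tuples of vertex-disjoint pieces of types $\tau_1,\dots,\tau_n$. Let $(G_\tau)$ be centered jointly Gaussian variables with $\E G_\tau G_{\tau'}=\lim_N\E U(\tau)U(\tau')$. We write $G_\tau$ as $\xi_\ell$ for cycles with $\ell$ vertices, and as $\zeta_\ell$ for paths with $\ell$ vertices. Only pieces with the same graph are correlated, so
\begin{equation}\label{eq:cov}
\E\xi_\ell^2=v_\ell,\qquad\E\zeta_\ell^2=2,\qquad\E\xi_2\zeta_2=-\lim_N\binom N2\frac2{\sqrt N}\,\frac{W_3}{N^{3/2}}=-W_3,
\end{equation}
and all other covariances vanish.

We recall two textbook facts about Wick products \cite[Chapter 3]{Jan}. First, $\wick{G_{\tau_1}\cdots G_{\tau_n}}$ is a polynomial in $G_{\tau_1},\dots,G_{\tau_n}$, and the mean of a product of Wick products is given by Wick's formula. This is the sum, over all pairings of the variables with no pair inside one Wick product, of the product of the covariances of the pairs. Second, for a centered Gaussian variable $G$,
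\begin{equation}\label{eq:wick}
\sum_{n\ge0}\frac{\wick{G^n}}{n!}=e^{G-\E G^2/2}.
\end{equation}

\begin{lem}\label{lem:wick}
Jointly for any finitely many tuples of types, $U(\tau_1,\dots,\tau_n)\Rightarrow\wick{G_{\tau_1}\cdots G_{\tau_n}}$.
\end{lem}

\begin{proof}
We first show that all mixed moments converge. The mean of a product of $U$'s is a sum of terms $\E[y_{\gamma_1}\cdots y_{\gamma_q}]$, each of size $O(N^{-k/2})$, where $k=\sum_j|\gamma_j|$ is fixed. A term vanishes unless each of its edges lies in at least two of the pieces. In that case the same is true of each vertex, so at most $k/2$ vertices are used. The terms with fewer than $k/2$ vertices contribute $O(N^{-1/2})$ in total.

In the remaining terms, each vertex lies in exactly two pieces. Two pieces that share a vertex must then have the same edges at that vertex, and by connectedness they have the same graph. So the pieces split into pairs with equal graphs, and different pairs are vertex-disjoint. No pair lies inside one factor $U$, and the expectation factorizes over the pairs. In the factorized sum we may drop the disjointness of different pairs, since this again adds only terms with fewer than $k/2$ vertices. Each pair now contributes a factor $\E U(\tau)U(\tau')$, and in the limit we obtain Wick's formula.

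In particular $(U(\tau))_\tau\Rightarrow(G_\tau)_\tau$, by the method of moments. Let $p$ be the polynomial with $\wick{G_{\tau_1}\cdots G_{\tau_n}}=p(G_{\tau_1},\dots,G_{\tau_n})$. The convergence of mixed moments gives
\[
\E\big[U(\tau_1,\dots,\tau_n)-p(U(\tau_1),\dots,U(\tau_n))\big]^2\to0,
\]
and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The $n$ cycles of a family can be ordered in $n!$ ways. So Lemma \ref{lem:wick} gives, jointly for finitely many $k$,
\[
P_k\Rightarrow\sum_n\frac1{n!}\sum_{\ell_1+\dots+\ell_n=k}\wick{\xi_{\ell_1}\cdots\xi_{\ell_n}},\qquad
Q_k\Rightarrow\sum_n\frac1{n!}\sum_{\ell_0+\dots+\ell_n=k}\wick{\zeta_{\ell_0}\xi_{\ell_1}\cdots\xi_{\ell_n}} .
\]
By Lemma \ref{lem:tail} with $r\in(t,1)$, the part of \eqref{eq:exp} with $k>k_0$ tends to $0$ in $L^2$ as $k_0\to\infty$, uniformly in large $N$. We may therefore pass to the limit term by term. With $\xi=\sum_{\ell\ge1}t^\ell\xi_\ell$ and $\zeta=\sum_{\ell\ge2}t^\ell\zeta_\ell$, we obtain
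\begin{equation}\label{eq:lim}
\sqrt{1-t^2}\,e^{-NL(z)}\det(z-X)\cdot(1,\Sigma)\Rightarrow\sum_{n\ge0}\frac1{n!}\big(\wick{\xi^n},\,\wick{\zeta\xi^n}\big)=e^{\xi-\E\xi^2/2}\,\big(1,\,\zeta-\E\xi\zeta\big).
\end{equation}
The series may be regrouped because they converge absolutely in $L^2$: Wick's formula gives $\|\wick{G_{\tau_1}\cdots G_{\tau_n}}\|_2\le\sqrt{n!}\prod_j\|G_{\tau_j}\|_2$. The last equality consists of \eqref{eq:wick} for $G=\xi+s\zeta$ and its derivative in $s$, both at $s=0$.

By \eqref{eq:cov},
\[
\E\xi^2=V(t),\qquad\E\zeta^2=\frac{2t^4}{1-t^2},\qquad\E\xi\zeta=-W_3t^4 .
\]
The first coordinate of the limit in \eqref{eq:lim} is positive, and taking its logarithm gives \eqref{eq:det}. Taking the ratio of the two coordinates gives $\Sigma\Rightarrow\zeta+W_3t^4$. Finally, by \eqref{eq:lln} for the $\lambda_i$,
\[
\sqrt N\big(\langle u,R(z)u\rangle-t_N\big)=\Sigma+\sqrt N\Big(\frac1N\Tr R(z)-m(z)\Big)=\Sigma+O_\p(N^{-3/8}),
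\]
which proves \eqref{eq:res}.
\end{proof}

\end{document}
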